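\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\sss}{S^2\times S^2}
\newcommand{\spc}{\mathrm{spin}^c}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Kp}{\mathcal{K}_{\geq0}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Si}{\Sigma}
\newcommand{\SWc}{\mathbb{SW}}
\newcommand{\BFc}{\mathbb{BF}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\ind}{\operatorname{ind}}
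\newcommand{\sign}{\operatorname{sign}}
\newcommand{\vol}{\mathrm{vol}}

\title[Sharp non-vanishing on the adjunction complex]{Sharp non-vanishing for the cohomological Seiberg--Witten invariant of the adjunction complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Konno's cohomological Seiberg--Witten invariant from surfaces of square zero to surfaces of non-negative square, and refine it in stable cohomotopy. For every $M$, $k\geq1$ and $l\geq0$, the extended invariants of $M\#k\CP\#l\CPb$ recover the Seiberg--Witten and Bauer--Furuta invariants of $M$. For the original invariant we lower the known bound $l\geq4k$ to $l\geq k+1$, which is optimal for cycles supported away from $M$. We also show that a non-zero basic class of a simply connected manifold is still detected after any number of stabilizations by $\sss$, and that the invariant does not descend to isotopy classes of surfaces.
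\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we extend and compute the cohomological Seiberg--Witten invariant introduced by Konno~\cite{Ko}. It is a cohomology class on a simplicial complex of embedded surfaces, and it can be non-zero when the Seiberg--Witten and Bauer--Furuta invariants vanish. We define it on a larger complex, refine it, and prove that it is non-zero in a much wider range than was known.

All $4$-manifolds and surfaces below are smooth, closed, connected and oriented, and surfaces are embedded. For a $\spc$ $4$-manifold $(X,\fs)$ we put $c=c_1(\fs)$ and $d(\fs)=(c^2-2\chi(X)-3\sign(X))/4$. If $b^+(X)\geq2$ and the Seiberg--Witten invariant $\SW(X,\fs)$ is non-zero, then every surface with $\Si^2\geq0$ satisfies the adjunction inequality~\cite{KM}
\begin{equation}\label{adj}
\chi^-(\Si):=\max\{-\chi(\Si),0\}\ \geq\ |c\cdot\Si|+\Si^2 .
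\end{equation}
Otherwise \eqref{adj} may fail. Strle~\cite{St} and Konno~\cite{Ko16} found that the surfaces for which it fails still cannot be arranged arbitrarily. The following complexes, taken from \cite{Ko}, record the possible arrangements.

\begin{defi}
The vertices of $\Kp=\Kp(X,\fs)$ are the surfaces with $\Si^2\geq0$ which violate \eqref{adj}. Its simplices are the finite sets of pairwise disjoint vertices. The \emph{adjunction complex} $\cK=\cK(X,\fs)$ is the full subcomplex on the vertices with $\Si^2=0$.
\end{defi}

When $d(\fs)=-(n+1)<0$ and $b^+(X)\geq n+3$, Konno defines a class $\SWc(X,\fs)\in\tilde H^n(\cK;\Z)$. His non-vanishing theorem concerns
\begin{equation}\label{sum}
\begin{gathered}
N=k\CP\#l\CPb,\qquad c_1(\ft)=\textstyle\sum_iH_i+\sum_jE_j,\\
(X,\fs)=(M\#N,\fs_0\#\ft),
\end{gathered}
\end{equation}
where $H_i,E_j$ are the standard generators, $b^+(M)\geq2$ and $d(\fs_0)=0$. It says that $\SWc(X,\fs)$ takes the value $\pm\SW(M,\fs_0)$ on the $(k-1)$-sphere spanned by a ``wall-crossing collection'' of $2k$ surfaces in $N$. He constructs such collections for $l\geq4k$, and we know of no later improvement. In \cite[Section~5]{Ko} he proposes an extension to $\Kp$ and a refinement in the style of Bauer--Furuta~\cite{BF}. Our first result provides both.

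\begin{theo}\label{thm:ext}
The class $\SWc(X,\fs)$ is the restriction of an invariant in $\tilde H^n(\Kp;\Z)$, which we denote by the same symbol. Moreover, with no condition on $b^+(X)$ or $d(\fs)$, each map $\zeta:S^m\to|\Kp|$ has an invariant
\[
\BFc(X,\zeta)\in\pi_{S^1}^{b^+(X)-m-1}(\Pic(X);\ind D),
\]
which depends only on the homotopy class of $\zeta$ and vanishes on constant maps.
\end{theo}

The Bauer--Furuta invariant $\BF(M,\fs_0)$ lies in the same group as the invariant of a $(k-1)$-sphere for the manifold \eqref{sum}. We say that such a sphere $\zeta$ \emph{recovers} $(M,\fs_0)$ if $\BFc(X,\zeta)=\pm\BF(M,\fs_0)$ and if, when $b^+(M)\geq2$ and $d(\fs_0)=0$, also $\langle\SWc(X,\fs),\zeta\rangle=\pm\SW(M,\fs_0)$. Our main theorem is the following.

\begin{theo}\label{thm:main}
Let $(M,\fs_0)$ be any $\spc$ $4$-manifold, let $k\geq1$ and $l\geq0$, and let $(X,\fs)$ be as in \eqref{sum}.
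\begin{enumerate}
\item There is a map $S^{k-1}\to|\Kp(X,\fs)|$ which recovers $(M,\fs_0)$.
\item If $l\geq k+1$, there is such a map into $|\cK(X,\fs)|$, all of whose vertices are $2$-spheres in $N$.
\item If $l\leq k$, $b^+(M)\geq2$ and $d(\fs_0)=0$, then $\SWc(X,\fs)$ vanishes on every cycle of $\cK(X,\fs)$ whose vertices lie in $N$.
\item If $l=0$ and $M=T^4$ with $c_1(\fs_0)=0$, then $\cK(X,\fs)$ is empty, although $\SW(M,\fs_0)=\pm1$.
\end{enumerate}
\end{theo}

Thus the extended invariant detects $M$ for all $k$ and $l$, and by (4) the extension is needed for this. For square-zero cycles in $N$, which is the setting of Konno's theorem, the exact range is $l\geq k+1$. If the surfaces may enter $M$, no blow-up is needed.

\begin{theo}\label{thm:stab}
Let $M$ be simply connected, let $k\geq1$, and let $X=M\#k(\sss)$ carry the sum $\fs$ of $\fs_0$ and the spin structures. If $c_1(\fs_0)\neq0$, then some map $S^{k-1}\to|\cK(X,\fs)|$ recovers $(M,\fs_0)$. If $c_1(\fs_0)=0$, then $\cK(X,\fs)$ is empty.
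\end{theo}

For $a\geq4$, Konno obtains a non-zero invariant on $a\CP\#b\CPb$ when $b\geq4a+7$. Take $M=K3$ in Theorem~\ref{thm:main} and use $K3\#\CP\cong4\CP\#19\CPb$~\cite{Mo}. This lowers the bound to $b\geq a+17$ on $\cK$, and to $b\geq19$ on $\Kp$. In the stable range we can treat every primitive class.

\begin{cor}\label{cor:stable}
Let $X$ be simply connected and let $c_1(\fs)$ be primitive. Let $(X_k,\fs_k)$ be the sum of $(X,\fs)$ with $k$ copies of the spin manifold $\sss$. For all large $k$, the class $\SWc(X_k,\fs_k)$ is non-zero on $\Kp$ whenever it is defined. If $\sign(X)\leq0$, it is then already non-zero on $\cK$.
\end{cor}

Konno also asks for an analogous class on the complex $\cK^{\rm isot}$ of isotopy classes of surfaces \cite[Section~3.2]{Ko}. We show that $\SWc$ itself does not give one.

\begin{theo}\label{thm:isot}
For every $n\geq1$ there is a simply connected $(X,\fs)$ for which $\SWc(X,\fs)\in H^n(\cK;\Z)$ is not pulled back from $\cK^{\rm isot}$.
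\end{theo}

There are two main new ingredients. The first is a quantitative vanishing theorem for surfaces of positive square, which \cite{Ko} identifies as the obstacle to working on $\Kp$. Such surfaces are usually treated by blowing up \cite{KM,Ko16,Ba}. We insert a large K\"ahler cone instead and use a variant of an estimate of LeBrun~\cite{Le}. The second is a suspension operation on spheres in $\cK$, based on Norman's tubing trick~\cite{No}. To evaluate the invariants we prove a relative connected sum formula by Bauer's method of permuting necks~\cite{Bau}. Tomlin~\cite{To} has extended Bauer's formula to families, and the numerical case corresponds to the gluing results of Ruberman~\cite{Ru} and Baraglia--Konno~\cite{BK} used in \cite{Ko}. Other ways of detecting Seiberg--Witten invariants after stabilization appear in work of Auckly--Ruberman~\cite{AR} and Brass~\cite{Br}.

Section~\ref{sec:I} constructs families of metrics and perturbations without solutions. Section~\ref{sec:II} defines the invariants and proves the connected sum formula. The non-vanishing results are proved in Section~\ref{sec:nv}, and Section~\ref{sec:end} states what remains open.

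\section{Construction of the invariant I: Metrics and perturbations}\label{sec:I}

We identify $H_2(X)$ with $H^2(X)$. Homology orientations only affect signs and are suppressed.

\subsection{An oriented adjunction complex}

It is convenient to work on a larger complex, in which the orientations of the surfaces matter.

\begin{defi}
The vertices of $\cA=\cA(X,\fs)$ are the surfaces with
\[
\Si^2\geq0,\qquad [\Si]\neq0\in H_2(X;\R),\qquad -\chi(\Si)<c\cdot\Si+\Si^2 .
\]
Finitely many vertices span a simplex if they are pairwise disjoint and the convex hull of their classes in $H_2(X;\R)$ does not contain $0$.
\end{defi}

Since $c$ is characteristic, each vertex has one of three types:
\begin{itemize}
\item[(P)] $\Si^2>0$;
\item[(Z)] $\Si^2=0$ and $\chi^-(\Si)<c\cdot\Si$;
\item[(S)] $\Si$ is a sphere with $\Si^2=c\cdot\Si=0$.
\end{itemize}
Suppose that $\sum t_i[\Si_i]=0$ for disjoint vertices and $t_i\geq0$. Squaring shows that $t_i=0$ for type (P), and pairing with $c$ then shows the same for type (Z). So the convex hull condition only concerns type (S).

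Define a simplicial map $\Kp\to\cA$ by keeping the orientation of a surface if it is a vertex of $\cA$, and reversing it otherwise. We construct the invariants on $\cA$ and pull them back. The vertices of type (Z) span a common subcomplex $\cK^+$ of $\cK$ and $\cA$.

\subsection{A criterion for the absence of solutions}

Let $g$ be a metric with scalar curvature $s$, and let $\omega$ be a real closed $2$-form. We write the Seiberg--Witten equations for $(g,\omega)$ as
\[
D_A\Phi=0,\qquad (iF_A+\omega)^+=q(\Phi).
\]
Here $A$ is a connection on the determinant line, so $[iF_A]=2\pi c$. As in \cite{Le}, the quadratic map satisfies $|q(\Phi)|=|\Phi|^2/\sqrt8$ and
\begin{equation}\label{weitz}
\langle D_A^*D_A\Phi,\Phi\rangle=\langle\nabla_A^*\nabla_A\Phi,\Phi\rangle+\tfrac s4|\Phi|^2+2\langle iF_A^+,q(\Phi)\rangle .
\end{equation}
Unmarked norms are $L^2$ norms. For $y\in H^2(X;\R)$ and a closed $2$-form $w$, put
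\[
E(y,w)=\tfrac12y^2+y\cdot[w]-\tfrac12\|w\|^2 .
\]
Every closed form $\eta$ in the class $y$ satisfies $y\cdot[w]\leq\frac12\|\eta\|^2+\frac12\|w\|^2$, so
\begin{equation}\label{test}
\|\eta^+\|^2=\tfrac12y^2+\tfrac12\|\eta\|^2\geq E(y,w).
\end{equation}
Writing $f_+=\max\{f,0\}$, define
\[
\Theta(g,\omega,w)=E(2\pi c+[\omega],w)-\int_X\bigl(|\omega^+|-s/\sqrt8\bigr)_+^2 .
\]

\begin{lem}\label{lem:crit}
If $\Theta(g,\omega,w)>0$ for some closed $w$, then the equations for $(g,\omega)$ have no solution, reducible or not.
\end{lem}

\begin{proof}
For a solution, integrating \eqref{weitz} gives $\|q\|^2\leq\int(|\omega^+|-s/\sqrt8)\,|q|$, where $q=q(\Phi)$. By Cauchy--Schwarz, $\|q\|^2\leq\int(|\omega^+|-s/\sqrt8)_+^2$. On the other hand, \eqref{test} applied to $iF_A+\omega$ gives $\|q\|^2\geq E(2\pi c+[\omega],w)$.
\end{proof}

The function $\Theta$ is additive in the following sense. Suppose that $\omega=\sum\omega_i$ and $w=\sum w_i$, where $\omega_i$ and $w_i$ are closed and supported in disjoint regions $\nu_i$. Then
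\begin{equation}\label{add}
\Theta=2\pi^2c^2-\frac18\int_{X\setminus\bigcup\nu_i}(-s)_+^2+\sum_i\delta(\nu_i,g,\omega_i,w_i),
\end{equation}
where
\begin{align*}
\delta(\nu,g,\omega,w)={}&2\pi c\cdot([\omega]+[w])+\tfrac12[\omega]^2+[\omega]\cdot[w]\\
&-\tfrac12\|w\|^2-\int_\nu\bigl(|\omega^+|-s/\sqrt8\bigr)_+^2 .
\end{align*}

\subsection{Local models}

Let $\Si$ be a vertex of $\cA$ with normal disk bundle $\nu$, and put $p=\Si^2$. Choose a metric $g_\Si$ of constant curvature and unit area. Choose a connection form $\theta$ on $\partial\nu$, of period $1$ on the fibers, with $d\theta=p\,\vol_\Si$. The radial coordinates $t$ and $\tau$ below increase towards $\Si$, and $dt\wedge\theta$ orients the normal fibers.

We construct continuous families $(g_r,\omega_r,w_r)$ on $\nu$, for $r\geq0$. Near $\partial\nu$ the metric is independent of $r$ and the forms vanish. The classes $[\omega_r]$ and $[w_r]$ are non-negative multiples of $[\Si]$.

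\emph{Types} (Z) \emph{and} (S). Let $g_r$ contain the cylinder $dt^2+\theta^2+g_\Si$, $0\leq t\leq r+1$, and be independent of $r$ elsewhere. Let $\gamma_r=\beta_r(t)\,dt\wedge\theta$, where $0\leq\beta_r\leq1$ vanishes near the ends and equals $1$ on $[\frac12,r+\frac12]$. Put
\[
(\omega_r,w_r)=(0,\ 2\pi(c\cdot\Si)\gamma_r)\ \text{ for (Z)},\qquad(\omega_r,w_r)=(\gamma_r,0)\ \text{ for (S)}.
\]

\emph{Type} (P). Put $L=r+4$. Fix a cut-off function $h(\tau)$ which vanishes near $1$ and equals $1$ for $\tau\geq2$. On $1\leq\tau\leq L$ we use the Calabi ansatz
\[
g_r=\frac{d\tau^2}{\varphi}+\varphi\,\theta^2+p\tau g_\Si,\qquad
\varphi=4\pi\tau\Bigl(1-\frac{h\tau}{L}\Bigr),\qquad\omega_r=w_r=d(h\tau\theta).
\]
Since $\varphi(L)=0$ and $\varphi'(L)=-4\pi$, these data extend smoothly over the zero section $\tau=L$. We identify the result with $\nu$ by a radial diffeomorphism, depending continuously on $L$ and independent of $L$ near $\tau=1$.

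\begin{lem}\label{lem:model}
As $r\to\infty$, the number $\delta(r)=\delta(\nu,g_r,\omega_r,w_r)$ tends to $+\infty$ for types {\rm(P)} and {\rm(Z)}. It is bounded for type {\rm(S)}.
\end{lem}

\begin{proof}
Let $p=0$. On the cylinder $s=4\pi\chi(\Si)$. Moreover $[\gamma_r]=(r+O(1))[\Si]$ and $\|\gamma_r\|^2=r+O(1)$. For type (Z) this gives
\[
\delta(r)=2\pi^2\bigl((c\cdot\Si)^2-\chi^-(\Si)^2\bigr)r+O(1).
\]
For type (S) the cohomological terms vanish. So does the integrand on the cylinder, because $|\omega_r^+|\leq1/\sqrt2<8\pi/\sqrt8$.

Let $p>0$. Expanding the square, and using $[\omega]^2=\|\omega^+\|^2-\|\omega^-\|^2$, we get
\[
\delta(r)\geq4\pi c\cdot[\omega_r]-2\|\omega_r^-\|^2+\frac1{\sqrt2}\int_\nu s|\omega_r^+|-\frac18\int_\nu s^2 .
\]
We have $\int_\Si\omega_r=pL$, so $[\omega_r]=L[\Si]$. The region $\tau\leq2$ contributes $O(1)$ to the last three terms. For $\tau\geq2$, the form $\omega_r$ is self-dual of length $\sqrt2$, the volume form is $p\tau\,d\tau\wedge\theta\wedge\vol_\Si$, and
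\[
s=\frac{4\pi\chi(\Si)}{p\tau}-\frac{(\tau\varphi)''}{\tau}=\frac{4\pi(\chi(\Si)-2p)}{p\tau}+\frac{24\pi}{L}.
\]
Hence $\int s=4\pi(\chi(\Si)+p)L+O(1)$ and $\int s^2=O(\log L)$. Therefore
\[
\delta(r)\geq4\pi\bigl(c\cdot\Si+\Si^2+\chi(\Si)\bigr)L-O(\log L),
\]
and the coefficient of $L$ is positive.
\end{proof}

\subsection{Construction of the family}\label{sub:family}

Let $Z$ be a CW complex. A \emph{weight system} on $Z$ consists of continuous functions $u_\Si:Z\to[0,1]$, indexed by the vertices of $\cA$, with two properties. First, $\max_\Si u_\Si=1$. Second, each point has a neighborhood on which $u_\Si\equiv0$ for all $\Si$ outside a single simplex. A weight system represents the map $Z\to|\cA|$ with barycentric coordinates proportional to the $u_\Si$.

Conversely, a map with barycentric coordinates $x_\Si$ gives the weight system $(2x_\Si/\max x-1)_+$, which represents a homotopic map. If the map came from a weight system, the old and new systems are joined by linear interpolation. So homotopy classes of weight systems correspond to homotopy classes of maps $Z\to|\cA|$.

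Fix a weight system and a background metric $g$, which may depend continuously on $z\in Z$. Fix a tubular neighborhood of each vertex, and shrink its fibers by a continuous factor $\epsilon(z)>0$. By a partition of unity we may take $\epsilon$ so small that, near each point of $Z$, the neighborhoods of the vertices with $u_\Si\not\equiv0$ are disjoint.

For $R\geq0$ put $r_\Si=Ru_\Si(z)$ and $b_\Si=\min\{r_\Si,1\}$. On the neighborhood of $\Si$, replace $g$ by
\[
(1-b_\Si\kappa)g+b_\Si\kappa\,g_{r_\Si},
\]
where $\kappa$ is a fixed cut-off function which equals $1$ outside a thin collar of $\partial\nu$ and vanishes near $\partial\nu$. Put $\omega=\sum b_\Si\omega_{r_\Si}$. We denote the resulting pair of a metric and a closed form by $\phi(z,R)$.

\begin{prop}\label{prop:van}
One can choose closed forms $w=w(z,R)$, with $[w]\cdot[\Si]\geq0$ whenever $u_\Si(z)>0$, such that $\Theta(\phi(z,R),w)\to\infty$ as $R\to\infty$, locally uniformly in $z$. The estimate is also uniform in the length of any round neck $[-T,T]\times S^3$ of $g$ which avoids the tubular neighborhoods.
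\end{prop}

\begin{proof}
We work near one point of $Z$, where only the vertices of one simplex $\sigma$ occur. Let $Q>0$. First take $w=\sum b_\Si w_{r_\Si}$. By \eqref{add} and Lemma~\ref{lem:model}, $\Theta$ differs by a bounded amount from $\sum\delta(r_\Si)$, and each summand is bounded below. So there is $r_Q$ such that $\Theta\geq Q$ if some vertex of type (P) or (Z) has $r_\Si\geq r_Q$.

Suppose that there is no such vertex and that $R>r_Q$. Let $r'\geq R$ be the sum of the $r_\Si$ over the vertices of type (S), and put $y=2\pi c+[\omega]$. The integral in $\Theta$ is bounded. So is $y^2$, since the classes of type (S) are orthogonal to $c$ and to all vertices of $\sigma$.

By the convex hull condition there is a closed form $v$ with $[v]\cdot[\Si]\geq1$ for all $\Si\in\sigma$. We may take $v$ to be pulled back from $\Si$ on the neighborhood of each vertex of type (S). Then $\|v\|^2\leq C(1+r')$ and $y\cdot[v]\geq r'-C$. For $w=v/C$ we obtain $\Theta\geq r'/(2C)-C'$, which exceeds $Q$ for large $R$.

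On a round neck $s>0$, and $v$ may be taken to vanish there. Such a neck therefore contributes nothing.
\end{proof}

Let $\Pi$ be the contractible space of pairs of a metric and a self-dual perturbation. Let $\Pi^\circ$ be the open subset where there are no solutions. By Lemma~\ref{lem:crit}, Proposition~\ref{prop:van} and a partition of unity, there is a continuous function $R_0$ on $Z$ such that $\phi(z,R)$ defines a point of $\Pi^\circ$ for all $R\geq R_0(z)$. We thus obtain a map $Z\to\Pi^\circ$.

Any two choices of background metrics, tubular neighborhoods, $g_\Si$, $\theta$ and cut-off functions are joined by a path. Applying the construction to $Z\times[0,1]$ shows that the homotopy class of $Z\to\Pi^\circ$ depends only on that of $Z\to|\cA|$. In particular we have a canonical homotopy class
\[
\phi:|\cA|\longrightarrow\Pi^\circ .
\]

\section{Construction of the invariant II: Counting and connected sums}\label{sec:II}

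\subsection{Definition of the invariants}

Suppose that $d(\fs)=-(n+1)<0$ and $b^+(X)\geq n+3$. Generic families of dimension at most $n+2$ contain no reducible solutions. Counting solutions over generic singular $(n+1)$-simplices therefore defines a class
\[
sw\in H^{n+1}(\Pi,\Pi^\circ;\Z)\cong\tilde H^n(\Pi^\circ;\Z).
\]
We put $\SWc(X,\fs)=\phi^*sw\in\tilde H^n(\cA;\Z)$. For $n=-1$, we define the value of $\SWc$ on $S^{-1}=\emptyset$ to be $\SW(X,\fs)$.

We next define the refinement, for arbitrary $(X,\fs)$. Fix a connection $A_0$. Fix closed $1$-forms $\vartheta$ representing $H^1(X;\R)$, and parametrize the Picard torus by them. Fix also closed $3$-forms representing a basis of $H^3(X;\R)$, and call the integrals of a $1$-form against them its \emph{periods}. Write $A=A_0+i(\vartheta+a)$, where $a$ has zero periods. The monopole map is
\[
\mu(a,\Phi)=\bigl(d^*a,\ (iF_A+\omega)^+-q(\Phi),\ D_A\Phi\bigr).
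\]
It maps $L^2_5$ to $L^2_4$, and its first component takes values in functions of integral zero.

Let $Z$ be a finite complex and let $\zeta:Z\to|\cA|$ be a map. Extend $\phi\circ\zeta$ over the cone $CZ$, where $C\emptyset$ is a point. Then $\mu$ is an $S^1$-equivariant map of Hilbert bundles over $CZ\times\Pic(X)$, and it is the sum of a linear Fredholm map and a compact map. Its zero set is compact, and there are no zeros over $Z$. Finite-dimensional approximation \cite{BF} on a bounded invariant neighborhood of the zero set gives a stable class
\[
\BFc(X,\zeta)\in\bigl\{CZ/Z\wedge T(\ind D),\ S^{b^+(X)}\bigr\}^{S^1},
\]
where $T(\ind D)$ is the Thom spectrum of the Dirac index bundle over $\Pic(X)$.

The class is unchanged by homotopies of $\mu$, through maps of the same kind, which have no zeros over $Z$ or on the boundary of the neighborhood. It is therefore natural in $Z$ and depends only on the homotopy class of $\zeta$. For $Z=\emptyset$ it is $\BF(X,\fs)$. For $Z=S^m$ it lies in the group of Theorem~\ref{thm:ext}. By naturality it is then additive in the stable homotopy class of $\zeta$, and vanishes on constant maps.

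\begin{proof}[Proof of Theorem~\ref{thm:ext}]
It remains to identify the restriction of $\phi^*sw$ to $\cK$ with Konno's class, up to the convention for signs. His cochain counts solutions over generic cubes which form a cone on the $n$-skeleton of $\cK$ \cite[Section~3.1]{Ko}. So his class is the pull-back of $sw$ by the map which he defines on the base of this cone.

Up to increasing the stretching lengths, that map has the following form \cite[Section~2.3]{Ko}. The perturbation is zero. There are a weight system $u$ representing the identity and a continuous family of background metrics. These contain disjoint product collars which encircle the surfaces with $u_\Si>0$. The collar of $\Si$ is lengthened with parameter $R'u_\Si$, for $R'$ large.

Carry out the construction of Section~\ref{sub:family} with the same weights and background metrics. Take $\epsilon$ so small that our neighborhoods avoid his collars. Each collar contributes to \eqref{add} like a vertex of type (Z). Hence there are no solutions when $\max\{R',R\}\geq R_0(z)$, for a suitable function $R_0$. Moving $(R',R)$ from $(R_0,0)$ through $(R_0,R_0)$ to $(0,R_0)$ gives a homotopy in $\Pi^\circ$ from his map to ours.
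\end{proof}

\subsection{A connected sum formula}

Let $X=X_1\#X_2$, and let $\zeta_i:Z_i\to|\cA(X_i)|$ be maps from finite complexes. They involve finitely many surfaces, and we form the sum away from these. We then have the join $\zeta_1*\zeta_2:Z_1*Z_2\to|\cA(X)|$.

\begin{prop}\label{prop:join}
We have $\BFc(X,\zeta_1*\zeta_2)=\BFc(X_1,\zeta_1)\wedge\BFc(X_2,\zeta_2)$. The equality is realized by a homotopy of monopole maps which, on the $S^1$-fixed set, are fiberwise affine and injective, and independent of the point of $\Pic$.
\end{prop}

\begin{proof}
\emph{Step 1: the setting.}
Take three necks $[-T,T]\times S^3$ with the unit round metric. Attach the left ends $(X_1^\circ,D^4,D^4)$ and the right ends $(D^4,X_2^\circ,D^4)$. Here $X_i^\circ$ is $X_i$ minus a ball, and the balls $D^4$ have positive scalar curvature. The result is $W=X_1\sqcup X_2\sqcup S^4$. A cyclic permutation of the right ends gives $W'=X\sqcup S^4\sqcup S^4$. We take $F_{A_0}$, the forms $\vartheta$ and the forms defining the periods to be supported in the $X_i^\circ$.

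Over the point $(z,\lambda)\in CZ_i$, with $\lambda=0$ at the apex, use $\phi(z,(2\lambda-1)_+R)$ on $X_i^\circ$. Put $B=CZ_1\times CZ_2$ and $\partial B=Z_1*Z_2$. Over $\partial B$ the resulting family on $X$ comes from a weight system for $\zeta_1*\zeta_2$. By Proposition~\ref{prop:van} we can fix $R$, independently of $T$, so that $\Theta\geq1$ on $X_i$ over $Z_i$, and on $X$ over $\partial B$. Since $S^4$ contributes the identity, the monopole maps $\mu$ of $W$ and $\mu'$ of $W'$ represent the two sides of the formula.

We restrict the domains to those $a$ with zero flux through every slice $\{t\}\times S^3$ of every neck. We restrict the first component of the targets to functions with zero integral over every slice and every end. By Stokes' theorem, the new domain is the preimage of the new target, and $d^*$ induces an isomorphism of the quotients. So this changes neither the zeros nor the stable classes.

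Let $\varrho=T-|t|$ on the necks and $\varrho=0$ on the ends. Let $\|x\|_m$ be the supremum, over unit balls, of the $L^2_m$ norm of $e^{\varrho/2}x$. For fixed $T$ this is equivalent to the usual Sobolev norm. All constants below are independent of $T$ and of the point of $B\times\Pic$.

\emph{Step 2: a linear estimate.} We claim that
\begin{equation}\label{lin}
\|a\|_1\leq C\|(d^*a,d^+a)\|_0 .
\end{equation}
For bounded $T$ this is Hodge theory. If it fails along a sequence $T\to\infty$, recenter at a ball where the supremum is nearly attained, normalize, and pass to a limit. We obtain a non-zero solution of $d^*a=d^+a=0$ with zero flux, in one of two situations.

In the first, the solution lives on $\R\times S^3$ and is $O(e^{|t|/2})$. There the operator has the form $\partial_t+P$. On forms with zero flux the self-adjoint operator $P$ has no spectrum in $(-\sqrt3,\sqrt3)$, so $a=0$.

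In the second, the solution lives on an end with an infinite cylinder attached, decays exponentially and has zero periods. Stokes' theorem gives $da=0$. So $a$ is the differential of a bounded harmonic function, and again $a=0$. This proves \eqref{lin}.

\emph{Step 3: approximate solutions.} We claim that there is $\rho$ such that for each $\rho'$ there is $\varepsilon>0$ with the following property. If $x=(a,\Phi)$ satisfies $\|x\|_5\leq\rho'$ and $\|\mu(x)\|_4\leq\varepsilon$, then $\|x\|_5<\rho$, and $x$ does not lie over $\partial B$.

In \eqref{weitz}, the terms coming from $\mu(x)$ are at most $C(\rho')\varepsilon e^{-\varrho}$. For small $\varepsilon\leq1$ we therefore have
\[
\tfrac12d^*d|\Phi|^2+\tfrac s4|\Phi|^2+\tfrac14|\Phi|^4\leq|\omega^+||\Phi|^2+e^{-\varrho}.
\]
The maximum principle gives $|\Phi|\leq C$. On the necks $s=6$ and $\omega=0$, so $(d^*d+3)|\Phi|^2\leq2e^{-\varrho}$. Comparison with $C\cosh t/\cosh T$ gives $|\Phi|^2\leq Ce^{-\varrho}$. Now \eqref{lin} bounds $\|a\|_1$, and elliptic bootstrapping on unit balls bounds $\|x\|_5$. These bounds do not depend on $\rho'$, and they define $\rho$.

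Next repeat the proof of Lemma~\ref{lem:crit} on $X_i$. The error terms have integrands bounded by $C(\rho')\varepsilon e^{-\varrho}$, so we get $\Theta\leq C'(\rho')\varepsilon$. Over $\partial B$ we have $\Theta\geq1$ on $X_1$ or on $X_2$, which is impossible for small $\varepsilon$. This proves the claim. The bound by $\rho$ holds in the same way for $\mu'$.

\emph{Step 4: permutation of the ends.} Let $V(t)$ be a path in $SO(3)$ which is the identity for $t\leq-T/2$ and the cyclic permutation matrix for $t\geq T/2$, with derivatives $O(1/T)$. Apply $V(t)$ to the triple of restrictions of a section to the necks. This identifies the domains and targets of $\mu$ with those of $\mu'$, with uniformly bounded norms in both directions. It preserves the conditions of Step~1.

The maps $\mu$ and $V^{-1}\mu'V$ agree outside $|t|\leq T/2$. On that region they differ by a term of order zero involving $dV/dt$, and by quadratic terms. The difference is thus compact, and
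\[
\|V^{-1}\mu'(Vx)-\mu(x)\|_4\leq C\bigl(T^{-1}\|x\|_5+e^{-T/4}\|x\|_5^2\bigr).
\]
By Step~3 we can choose $\rho'>\rho$, independent of $T$, such that the open ball of radius $\rho'$ contains all zeros of both maps. For large $T$ the difference is smaller than $\varepsilon$ on the closed ball. By Step~3 again, the linear homotopy between the two maps has no zeros on the boundary of the ball, and none in the ball over $\partial B$. This proves the formula.

On the fixed set $\Phi=0$ the homotopy is affine and independent of $\vartheta$. It is injective for large $T$ by \eqref{lin}.
\end{proof}

\section{Non-vanishing results}\label{sec:nv}

\subsection{Wall-crossing and the period map}

The set $\mathcal C=\{x\in H^2(X;\R):x\neq0,\ x^2\geq0\}$ retracts onto the unit sphere of any maximal positive subspace. The \emph{period map}
\[
\wp:|\cA|\to\mathcal C\simeq S^{b^+-1}
\]
is linear on simplices and sends a vertex to its homology class. For a reduced $(b^+-1)$-cycle $\xi$ we write $\deg\xi$ for the degree of $\wp$ on $\xi$. If $b^+=0$, the empty sphere has degree $1$.

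\begin{prop}\label{prop:deg}
Let $(N,\ft)$ satisfy $b_1(N)=0$ and $c_1(\ft)^2=\sign(N)$, and put $k=b^+(N)$. Let $\xi:S^{k-1}\to|\cA(N)|$ and $\zeta:S^n\to|\cA(X)|$ be maps, with $n\geq-1$. Then $\BFc(N,\xi)=\pm\deg\xi\in\{S^0,S^0\}^{S^1}=\Z$, and
\[
\BFc(X\#N,\zeta*\xi)=\pm\deg\xi\cdot\BFc(X,\zeta).
\]
If $d(\fs)=-(n+1)$ and $b^+(X)\geq n+3$, then for every reduced $(k-1)$-cycle $\xi$ of $\cA(N)$,
\[
\langle\SWc(X\#N),\zeta*\xi\rangle=\pm\deg\xi\cdot\langle\SWc(X),\zeta\rangle .
\]
\end{prop}

\begin{proof}
Let $Z$ be $S^{k-1}$ or the support of the cycle, so that $\dim Z\leq k-1$. The Dirac operator of $N$ has index zero. Hence $\BFc(N,Z)$ is represented by an equivariant map $CZ/Z\wedge S^{\mathbb C^m}\to S^k\wedge S^{\mathbb C^m}$, up to trivial suspensions. The free orbits of the domain form a complex of dimension less than $k+2m$. By obstruction theory, the class is determined by the map on fixed sets.

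That map is the suspension of $z\mapsto y^+\in\mathcal C$. Here $y=2\pi c+[\omega]$, and $y^+$ is its self-dual harmonic part for the metric at $z$. We show that this is homotopic to $\wp$. Put $x=\sum u_\Si[\Si]$, and let $w$ be given by Proposition~\ref{prop:van}. Since $[\omega]\cdot x\geq0$ and $[w]\cdot x\geq0$, for all $\lambda\geq0$ we have
\[
E(y+\lambda x,w)-E(y,w)\geq\sum_\Si\Bigl(2\pi\lambda u_\Si\,c\cdot\Si+\tfrac12\lambda^2u_\Si^2\,\Si^2\Bigr)\geq-C .
\]
The last inequality holds because $c\cdot\Si\geq0$ when $\Si^2=0$. Now $E(y,w)\geq\Theta\to\infty$. So \eqref{test} shows that, for large $R$, $(y+\lambda x)^+\neq0$ for all $\lambda\geq0$. Thus $y^+$ is homotopic in $\mathcal C$ to $x^+$, and hence to $x$. Together with Proposition~\ref{prop:join}, this proves the statements about $\BFc$.

For the last statement, consider the homotopy of Proposition~\ref{prop:join}. Its fixed zeros correspond to the zeros of a section of a bundle of rank $b^+(X)+k$ over $B\times[0,1]$. This base has dimension at most $n+k+2$. So a small perturbation, independent of $\Pic$, removes the fixed zeros. The usual cobordism argument then shows that the left-hand side is the signed number of orbits of zeros of $\mu_X\times\mu_N$.

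This number may be computed in finite-dimensional approximations \cite{BF,BK22}. Perturb $\mu_X$ to have regular zeros, none of them fixed. Then homotopies of $\mu_N$ create no fixed zeros of the product. By the first part of the proof, we may replace $\mu_N$ by a suspension of a generic map $(CZ,Z)\to(\R^k,\R^k\setminus0)$ which extends $\wp$. The count is then the stated product.
\end{proof}

\subsection{Suspension of spheres in the adjunction complex}

The next proposition raises the dimension of a sphere in $\cK^+$ by one, at the cost of one stabilization.

\begin{prop}\label{prop:susp}
Suppose that $c_1(\fs)$ is non-zero on some spherical class of $X$. Let $X'=X\#(\sss)$ carry the structure $\fs\#\ft$, where $c_1(\ft)^2=0$. For each map $\zeta:S^n\to|\cK^+(X)|$ with $n\geq-1$, there is a map $\zeta':S^{n+1}\to|\cK^+(X')|$ with
\[
\BFc(X',\zeta')=\pm\BFc(X,\zeta).
\]
If $d(\fs)=-(n+1)$ and $b^+(X)\geq n+3$, then also $\langle\SWc(X'),\zeta'\rangle=\pm\langle\SWc(X),\zeta\rangle$. If $\zeta$ involves only $2$-spheres, then so does $\zeta'$.
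\end{prop}

\begin{proof}
Let $K\subset\cK^+(X)$ be the smallest subcomplex containing the image of $\zeta$. It is finite, and we form the sum away from its surfaces. Write $c$ also for the Chern class on $X'$. Let $F$ and $G$ be the two factors of $\sss$, chosen so that $c\cdot F=0$ and $F\cdot G=1$. Then $F$ and $-F$ are vertices of $\cA(X')$ of type (S).

\emph{Two dual spheres.} Take an immersed sphere $Y\subset X$ with $c\cdot Y$ even and larger than $|c\cdot G|$. Tube $Y$ to $\pm G$. Remove each double point by Norman's trick, that is, by tubing one sheet to a parallel copy of $F$ along an arc in the other sheet. The resulting embedded sphere has even square. Smoothing its intersection with a further parallel copy of $F$ or $-F$ changes the square by $2$ or $-2$. We thus obtain embedded spheres $D^+$ and $D^-$, each meeting $F$ transversely in one point, with
\[
(D^\pm)^2=0,\qquad D^\pm\cdot F=\pm1,\qquad c\cdot D^\pm=c\cdot Y\pm c\cdot G>0 .
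\]
They are vertices of $\cK^+(X')$. We may assume that they are transverse to all surfaces of $K$.

\emph{Two null-homotopies.} Fix a sign $e=\pm$ and put $D=D^e$. For each vertex $\Si$ of $K$ choose a nearby parallel copy $\tilde\Si$, disjoint from $\Si$ and transverse to $D$. Choose the copies generically, so that the finite sets $D\cap\tilde\Si$ are disjoint from each other and from all surfaces of $K$.

For each point of $D\cap\bigcup\tilde\Si$ take a separate parallel copy of $F$. Join the point by an arc in $D$ to the point where this copy meets $D$. Choose the arcs to be disjoint from each other, from $F$ and from the surfaces of $K$. Tube each $\tilde\Si$ along its arcs to the corresponding copies of $F$, suitably oriented, and call the result $\Si^e$.

The surface $\Si^e$ is disjoint from $D\cup F$. It has the same genus as $\Si$, and its class differs from $[\Si]$ by a multiple of $[F]$. Since $c\cdot F=\Si\cdot F=F^2=0$, it is a vertex of $\cK^+(X')$. Suppose that the copies are close enough and the tubes thin enough. Then, for every simplex $\sigma$ of $K$, the surfaces $\Si$ and $\Si^e$ with $\Si\in\sigma$ are pairwise disjoint.

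Hence $\Si\mapsto\Si^e$ is a simplicial map on $K$. It carries $\zeta$ to a map $\zeta^e$, and the linear homotopy from $\zeta$ to $\zeta^e$ lies in $\cK^+(X')$. Following this homotopy by the cone with apex $D^e$, we obtain a null-homotopy $h^e$ of $\zeta$ in $\cK^+(X')$. We define $\zeta'=h^+\cup h^-$.

\emph{Evaluation.} Let $f^e$ be the null-homotopy of $\zeta$ in $\cA(X')$ given by the cone with apex $eF$. The homotopy from $\zeta$ to $\zeta^e$ takes place in the link of $eF$. Therefore
\[
h^e\cup f^e\simeq\zeta^e*\{D^e,eF\}.
\]
A thin regular neighborhood of $D^e\cup F$ is a punctured copy of $\sss$, and the surfaces $\Si^e$ avoid it. On this summand $c^2=0$, because $c\cdot F=0$. Since $D^e\cdot eF=1>0$, the classes of $D^e$ and $eF$ lie in the same component of its cone $\mathcal C$. So the $0$-sphere $\{D^e,eF\}$ has degree zero. By Proposition~\ref{prop:deg}, applied to this splitting of $X'$, both invariants vanish on $h^e\cup f^e$.

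By additivity, $\zeta'$ has the same invariants as $f^+\cup f^-=\zeta*\{F,-F\}$. The $0$-sphere $\{F,-F\}$ has degree $\pm1$. Proposition~\ref{prop:deg}, applied to the original splitting, completes the proof.
\end{proof}

\subsection{Proofs of the non-vanishing theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The pair $(N,\ft)$ satisfies the hypotheses of Proposition~\ref{prop:deg}. Taking $\zeta$ empty there, we see that every sphere of degree $\pm1$ in $\cA(N)$ recovers $(M,\fs_0)$.

(1) Let $C_i$ be a smooth plane curve, of any degree $m$, in the $i$-th copy of $\CP$. We have $-\chi(C_i)=m^2-3m<m^2-m$. So $C_i$ and $-C_i$ are vertices of both $\Kp$ and $\cA$. The join of the pairs $\{C_i,-C_i\}$ is a $(k-1)$-sphere of degree $\pm1$.

(2) There is a diffeomorphism $(\sss)\#\CPb\cong\CP\#2\CPb$ which takes the exceptional class to $H-E_1-E_2$. Complex conjugation on a summand changes the sign of its generator. Hence, for $l>k$,
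\[
N\cong N_0\#k(\sss),\qquad N_0=(l-k)\CPb,
\]
where $c_1(\ft)$ corresponds to the sum of the exceptional classes of $N_0$. The empty sphere of $N_0$ has $\BFc=\pm1$, and $c_1$ is non-zero on an exceptional sphere. Applying Proposition~\ref{prop:susp} $k$ times gives a map $\xi:S^{k-1}\to|\cK^+(N)|$, involving only $2$-spheres, with $\BFc(N,\xi)=\pm1$. Thus $\deg\xi=\pm1$.

(3) Put $c=c_1(\ft)$, so that $c^2=k-l\geq0$. On $\cK(N)$ the period map takes values in $\{x:x^2=0,\ c\cdot x>0\}$. For such $x$ the segment from $x$ to $c$ lies in $\mathcal C$. So every cycle has degree zero, and Proposition~\ref{prop:deg} applies.

(4) The complex $\cK$ does not change when the orientation of $X$ is reversed. With the reversed orientation, $X$ is the K\"ahler surface $T^4\#k\CPb$. It has $b^+=3$, and $c$ is a basic class by \cite{Ta} and the blow-up formula. So every surface of square zero satisfies \eqref{adj}.
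\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Every class in $H_2(M;\Z)$ is spherical. If $c_1(\fs_0)\neq0$, apply Proposition~\ref{prop:susp} $k$ times, starting from the empty sphere. If $c_1(\fs_0)=0$, no surface of square zero can violate \eqref{adj}.
\end{proof}

The refinement gives genus bounds which also apply to manifolds such as $M=K3\#K3$, where $\SW$ vanishes but $\BF$ does not~\cite{Bau}.

\begin{cor}
Suppose that $\BF(M,\fs_0)\neq0$ in \eqref{sum}. Let $C_1,\dots,C_k$ be smooth plane curves of arbitrary degrees, one in each summand $\CP$. Then every surface in $X$ of non-negative square which avoids all the $C_i$ satisfies \eqref{adj}.
\end{cor}

\begin{proof}
Otherwise the surface would be the apex of a cone in $\Kp$ on the sphere of Theorem~\ref{thm:main}(1). That sphere would then have $\BFc=0$.
\end{proof}

We use three theorems of Wall \cite{W1,W2,W3} in what follows.
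\begin{itemize}
\item Simply connected $4$-manifolds with isomorphic intersection forms become diffeomorphic after enough stabilizations by $\sss$.
\item If $Y$ is simply connected and indefinite, every automorphism of the form of $Y\#(\sss)$ is induced by a diffeomorphism.
\item If $b^+,b^-\geq2$, the automorphisms act transitively on the primitive characteristic vectors of a given square.
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
Put $m=(c_1(\fs)^2-\sign(X))/8$. Then $d(\fs_k)=2m-b^+(X_k)-1$. So for large $k$ the invariant is defined exactly when $m\geq2$, which we assume. The manifold $X$ is not spin, since $c_1(\fs)$ is primitive.

Let $M$ be a simply connected non-spin symplectic manifold with $b^+(M)=2m-1$. Such manifolds exist with signature $-1$ by Akhmedov--Park~\cite{AP}, and hence with any negative signature. They exist with signature $0$ by a recent preprint of Baykur~\cite{Bay}, which we use only when $\sign(X)=0$. The canonical structure $\fs_0$ has $\SW=\pm1$ by \cite{Ta}, and $c_1(\fs_0)^2=8m+\sign(M)$.

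If $\sign(X)\leq0$, take $\sign(M)=\sign(X)$. Let $Y=M\#j(\sss)$, with Chern class $2[F]$ on each new summand. By Proposition~\ref{prop:susp}, $\SWc(Y)$ is non-zero on $\cK$. In general let $Y=M\#j\CP\#l\CPb$ be as in \eqref{sum}. By Theorem~\ref{thm:main}, $\SWc(Y)$ is non-zero on $\Kp$.

In both cases the Chern class of $Y$ is primitive, and its square is $8m+\sign(Y)$. For large $k$, choose $j$ (and $l$) so that $Y$ and $X_k$ have the same $b^\pm$. Wall's theorems then give a $\spc$ diffeomorphism $Y\cong X_k$.
\end{proof}

\subsection{Isotopy classes of surfaces}

The vertices of $\cK^{\rm isot}$ are the isotopy classes of vertices of $\cK$. Its simplices are the sets of classes which have disjoint representatives. There is a natural simplicial map $\cK\to\cK^{\rm isot}$. We use the theorem of Auckly, Kim, Melvin, Ruberman and Schwartz~\cite{AKMRS}. It states that in a simply connected $4$-manifold, two homologous non-characteristic surfaces of equal genus with simply connected complements become isotopic after one stabilization by $\sss$.

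\begin{proof}[Proof of Theorem~\ref{thm:isot}]
Put $k=n+1\geq2$. Let $N_1,\dots,N_k$ be copies of $\CPb\#(\sss)$, with the exceptional class as Chern class, and let $N$ be their sum. Let $D_i^\pm\subset N_i$ be the spheres which Proposition~\ref{prop:susp} produces from the empty sphere of $\CPb$. The join $\xi$ of the pairs $\{D_i^+,D_i^-\}$ has degree $\pm1$.

Let $M=K3\#\CPb$ with its canonical structure, and let $M'=3\CP\#20\CPb$. Since $N_1$ has a summand $\CP$, there is a diffeomorphism $\psi:M\#N_1\to M'\#N_1$. By Wall's theorem we may assume that $\psi$ carries $H_2(M)$ to $H_2(M')$ and is the identity on $H_2(N_1)$. Give $M'$ the corresponding $\spc$ structure. Extend $\psi$ by the identity on $N_2,\dots,N_k$ to a diffeomorphism $X=M\#N\to M'\#N$.

Let $\xi'$ be the preimage under $\psi$ of the copy of $\xi$ in $M'\#N$. By Proposition~\ref{prop:deg},
\[
\langle\SWc(X),\xi\rangle=\pm\SW(M)=\pm1,\qquad\langle\SWc(X),\xi'\rangle=\pm\SW(M')=0 .
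\]
The cycles $\xi$ and $\xi'$ share the vertices $D_i^\pm$ for $i\geq2$. The spheres $D_1^\pm$ and $\psi^{-1}(D_1^\pm)$ are homologous in $M\#N_1$, and each has a geometric dual sphere of square zero. So they are non-characteristic and have simply connected complements. Hence they are isotopic in $M\#N_1\#(\sss)$. An isotopy of surfaces misses a ball, so they are isotopic in $X$.

Thus $\xi$ and $\xi'$ have the same image in $\cK^{\rm isot}$, while $\SWc(X)$ takes different values on them.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\begin{rem}
Theorem~\ref{thm:main} settles the problem on $\Kp$, and on $\cK$ for cycles in $N$. It does not decide whether, for $1\leq l\leq k$ and arbitrary $M$, some square-zero cycle which enters $M$ recovers $(M,\fs_0)$. Theorem~\ref{thm:stab} gives such cycles for $l=k$ and simply connected $M$, when $c_1(\fs_0)\neq0$ and $N$ is replaced by $k(\sss)$. We also do not know whether the last sentence of Corollary~\ref{cor:stable} holds for all manifolds of positive signature.
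\end{rem}

\begin{rem}
Konno also defines classes $\SWc^n$ using moduli spaces of positive dimension, and asks whether they can be non-zero. We do not answer this question. The connected sums considered here only reproduce the invariants of $M$, so an example of this kind would require $M$ not to be of simple type.
\end{rem}

\end{document}
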